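# The bivariant Chern character as one coefficient of a polynomial: a short proof of Perrot's retraction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrot showed that the heat-kernel bivariant Chern character retracts onto explicit periodic cocycles, which define a multiplicative character on finitely summable KK-theory. We give a short proof. In both parities his cocycle is a single coefficient of a polynomial attached to the straight line between two representations. The excision theorem is replaced by an explicit operation on words.

## 1. Results

Algebras are complete bornological algebras over $\mathbb C$, linear maps are bounded, and tensor products are completed. Let $\mathcal L$ be the algebra of bounded operators on a separable Hilbert space $\mathcal H$, and let $\ell^p$, $p\ge1$, be the Schatten ideals. As in [P2], we regard $\ell^p\otimes B$ as an ideal in $\mathcal L\otimes B$.

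An *even $p$-cycle* from $A$ to $B$ (a quasihomomorphism) is a pair of homomorphisms $\rho,\bar\rho:A\to\mathcal L\otimes B$ whose difference is a map into $\ell^p\otimes B$. An *odd $p$-cycle* (an invertible extension) is such a pair together with a self-adjoint unitary $G\in\mathcal L$ such that $\bar\rho=G\rho G$. A cycle is *degenerate* if $\rho=\bar\rho$. A *homotopy* is a cycle from $A$ to $B\otimes C^\infty[0,1]$. Cycles, for all $p$, modulo homotopy and addition of degenerates form the groups $KK_*(A,B)$.

The main result of [P2] has an algebraic half (its Theorems 6.8 and 6.10) and an analytic half (the retraction). We prove both.

**Theorem A.** *Let $\varphi$ be a $p$-cycle and let $2n+1\ge p$. Put $m=2n$ if $\varphi$ is even and $m=2n+1$ if it is odd.*

1. *Formula (4) below defines a class $\mathrm{ch}_m(\varphi)\in HC_m(A,B)$, which vanishes for degenerate cycles. Its periodic class is independent of $n$ and defines an additive map $\mathrm{ch}:KK_*(A,B)\to HP_*(A,B)$.*
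2. *The chain map $\mathrm{ch}_m(\varphi)$ is exactly Perrot's explicit cocycle.*
3. *The even character takes every Kasparov product to the composition product.*

Perrot's bounds are $2n\ge p$ in the even case and $HC_{2n+3}$ in the odd case.

Call a cochain *finite* if it vanishes on all forms of large degree.

**Theorem B.** *Let $\chi(D)$ be the entire cocycle of a $p$-summable unbounded module, subject to the convergence conditions of §5.*

1. *$\chi(D)$ is cohomologous to finite cocycles $\hat\chi^m_s(D)$, for $m>p-1$ and $0<s\le\infty$. They all have the same periodic class.*
2. *This is also the class of the cocycle (11) of the phase $F=D/|D|$.*
3. *If the resulting bounded module is that of a cycle $\varphi$, the entire character retracts onto $\mathrm{ch}(\varphi)$, in the sense made precise in §5.3.*

Theorem A is unconditional. The conditions in Theorem B are those that Perrot's proof uses, two of them tacitly. I state them explicitly and do not weaken them.

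### Previous work

Nistor [N1, N2] first constructed such characters. Cuntz and Quillen gave a construction in the $X$-complex [CQ1]. Cuntz [Cu2] obtained a multiplicative periodic character from the excision theorem [CQ2]. Connes and Moscovici [CM] proved the retraction for $B=\mathbb C$, and Perrot [P2] extended it to general $B$. His later account [P3] obtains classes in $HC_m$ by direct computation and adic estimates for the Goodwillie equivalence.

Several ideas below are borrowed. I recall the straight line, a graded algebra like our $S$, and the use of its Euler derivation from Cuntz and Quillen's treatment of Nistor's even character (see [Q]). The left ideal $\mathfrak L$ in §4 comes from Meyer's proof of excision [Me2], and the rotation there is Cuntz's [Cu1]. Section 5.2 condenses the argument of [CM, P2]. Scaling the off-diagonal part of an odd cycle to zero appears in [P4].

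### What is new

The contribution is the proof, which makes three simplifications.

* Both of Perrot's cocycles are identified with one polynomial coefficient. Their cocycle identities (omitted in [P2] as tedious), their orders and their independence of $n$ then follow from one lemma and two scalar identities. This removes the estimates on iterated tensor algebras and the Zekri algebra. It also makes Theorem A independent of heat kernels.
* Multiplicativity is proved without the excision theorem.
* The retracted class is identified without computing any average over the Karoubi operator.

We use the Cuntz–Quillen description of cyclic theory. For Theorem B we also use the construction of $\chi(D)$ in [P1]. No result of [P2] is used.

## 2. One lemma on tensor algebras

We recall the formalism of [CQ1, Me1]. The complex $X(R)$ is $R\oplus\Omega^1R_\natural$, where $\natural$ is the quotient by commutators. Its boundary is $\partial x=\natural dx$, $\partial(\natural x\,dy)=[x,y]$. A tilde adjoins a unit.

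The elementary tensors of $TA=\bigoplus_{N\ge1}A^{\otimes N}$ are called *words*. The odd part of $X(TA)$ is $\widetilde{TA}\otimes A$. Thus $\natural x\,da$ is a word with marked last letter, and $\natural dw$ is the sum of the rotations of the word $w$. All our formulas on words are bounded multilinear maps, so they extend to completed tensor products.

The kernel $J=J_A$ of the multiplication $\mu:TA\to A$ is generated by the elements $\omega(a,b)=ab-a\otimes b$. The elements
$$x=a_0\,\omega(a_1,a_2)\cdots\omega(a_{2k-1},a_{2k}),\qquad \natural x\,da_{2k+1},\tag{1}$$
of *degrees* $2k$ and $2k+1$, identify $X(TA)$ with the space $\Omega A$ of forms. In positive degree $a_0$ may be $1$. For $k\geq1$, the forms of degree $\ge2k$ make up $J^k\oplus\natural J^kdA$.

An ideal $M\subset R$, with $M^0=\tilde R$, filters $X(R)$ by the subcomplexes
$$\mathcal F_M^{2k}=(M^{k+1}+[M^k,R])\oplus\natural M^kdR,\qquad
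\mathcal F_M^{2k+1}=M^{k+1}\oplus\natural(M^{k+1}dR+M^kdM).$$
Negative indices give all of $X(R)$.

A map $X(TA)\to X(TB)$ has *order $\le m$* if it sends $\mathcal F^{k+m}_{J_A}$ into $\mathcal F^k_{J_B}$ for all $k$. It is *continuous* if, for every $k$, it sends forms of sufficiently large degree to forms of degree $\ge k$. Chain maps of order $\le m$ and parity $m$ define classes in $HC_m(A,B)$. Continuous chain maps define classes in $HP_*(A,B)$.

We write $\psi\simeq\psi'$ if $\psi-\psi'=[\partial,h]$ with $h$ continuous, so that the periodic classes agree. A homomorphism and its induced chain map have the same symbol. Smoothly homotopic homomorphisms have the same periodic class. This is standard, and follows by integrating Lemma 1(b) with $S=\mathbb C$.

Now let $S$ be an algebra, $K$ an ideal, and $\tau$ a trace on $S$ with $\tau(K^{n+1})=0$. Let $\sigma,v:A\to S\otimes B$ be linear maps, with $\sigma$ multiplicative modulo $K\otimes B$. Put
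$$R=S\otimes TB,\qquad M=K\otimes TB+S\otimes J_B.$$
Multiplying the $S$-factors and applying $\tau$ gives a chain map $\tau:X(R)\to X(TB)$.

Let $f:TA\to R$ be the homomorphism extending $\sigma$. Let $\dot f$ be its derivative when $\sigma$ is varied in the direction $v$. Define
$$\tilde h(a_1\otimes\cdots\otimes a_N)=\sum_{j<l}\sigma(a_1)\cdots v(a_j)\cdots d\sigma(a_l)\cdots\sigma(a_N).$$
The *Cartan homotopy* $h_v:X(TA)\to X(R)$ is
$$h_v(x)=\natural\tilde h(x),\qquad h_v(\natural x\,da)=f(x)v(a).$$

**Lemma 1.**

(a) *$\tau X(f)$ is a chain map of order $\le2n$.*

(b) *$[\partial,h_v]$ is the derivative of $X(f)$ in the direction $v$, and $\tau h_v$ is continuous.*

(c) *If $\dot f(J)\subset M$ and $\tau h_v$ is a chain map, then $\tau h_v$ has order $\le2n+1$.*

*Proof.* (a) We have $f(\omega(a,b))\in M$, so $X(f)$ sends $\mathcal F_J^l$ into $\mathcal F_M^l$. Expand a product of $k$ elements of $M$. The trace kills all terms with more than $n$ factors from $K\otimes TB$, so the surviving terms have at least $k-n$ factors from $S\otimes J_B$. In $\natural M^kdM$, if the differentiated factor is from $K\otimes TB$, this count improves to $k-n+1$. Hence $\tau(\mathcal F^l_M)\subset\mathcal F_{J_B}^{l-2n}$.

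(b) For a word $w=a_1\otimes\cdots\otimes a_N$,
$$h_v(w)=\sum_j\natural\,\sigma(a_1)\cdots v(a_j)\,d\big(\sigma(a_{j+1})\cdots\sigma(a_N)\big).$$
Therefore $\partial h_v(w)=\dot f(w)-h_v(\natural dw)$. Next, the rule
$$\tilde h(xy)=\tilde h(x)f(y)+f(x)\tilde h(y)+\dot f(x)\,df(y)$$
gives $h_v([x,a])=\natural\dot f(x)d\sigma(a)-\natural v(a)df(x)$. Adding $\natural d(f(x)v(a))$ gives $\natural\dot f(x)d\sigma(a)+\natural f(x)dv(a)$, as required.

By the same rule, each term of $\tilde h(x_1\cdots x_k)$ applies $f$ to all but at most two of the $x_j$. So $h_v(J^k)\subset\natural M^{k-2}dR$. Also $h_v(\natural J^kdA)\subset M^k$. Continuity follows from the estimate for $\tau$ in (a).

(c) If $\dot f(J)\subset M$, that count improves to $h_v(J^{k+1})\subset\natural M^kdR$. For $x\in J^k$ we have $h_v(\natural x\,dy)\equiv f(x)\dot f(y)$ modulo $[M^k,R]$. Hence $h_v(\natural J^kdJ)\subset M^{k+1}+[M^k,R]$.

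Thus $h_v$ lowers the filtration by at most one on every summand, except possibly on $[J^k,TA]=\partial(\natural J^kdA)$. On that summand the bound for $\tau h_v$ follows because it is a chain map. ∎

## 3. The character

### 3.1 Definition

Given a $p$-cycle, put
$$r=\tfrac12(\rho+\bar\rho),\qquad\delta=\tfrac12(\rho-\bar\rho),\qquad \sigma=r+t\delta,\qquad z=1-t^2.$$
Then
$$\sigma(ab)-\sigma(a)\sigma(b)=z\,\delta(a)\delta(b).\tag{2}$$
Indeed, the left side is quadratic in $t$, vanishes at $t=\pm1$, and has leading coefficient $-\delta(a)\delta(b)$. We apply §2 with
$$S=\mathcal L\oplus\bigoplus_{j\ge1}t^j\ell^{\max(1,\,p/j)}\subset\mathcal L[t],\qquad K=\{y\in S:y(\pm1)=0\}.$$
By Hölder's inequality $S$ is an algebra. For $j\ge p$, the operator trace of the $t^j$-coefficient is a trace on $S$.

The polynomials $1,\ t,\ z,\ tz,\ z^2,\ tz^2,\dots$ have degrees $0,1,2,\dots$, so they form a basis of $\mathbb C[t]$. Let $\lambda_0,\lambda_1,\dots$ be the corresponding coefficient functionals. Then $\lambda_l$ kills polynomials of degree $<l$ and multiples of $z^{\lfloor l/2\rfloor+1}$. So for $l\ge p$,
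$$\tau_l=\mathrm{Tr}\circ\lambda_l$$
is a trace on $S$ that kills $K^{\lfloor l/2\rfloor+1}$.

We have $t\,(tz^k)'=(2k+1)tz^k-2k\,tz^{k-1}$ and $t\cdot tz^k=z^k-z^{k+1}$. Therefore
$$\begin{aligned}(2n+2)\lambda_{2n+3}(y)&=(2n+1)\lambda_{2n+1}(y)-\lambda_{2n+1}(ty'),\\ \lambda_{2n+3}(y)&=\lambda_{2n+1}(y)+\lambda_{2n+2}(ty).\end{aligned}\tag{3}$$

Put $C_n=2^{2n+1}(n!)^2/(2n)!$ and $\beta=\frac12\sqrt{2\pi i}$. For $2n+1\ge p$, define
$$\boxed{\ \mathrm{ch}_{2n}=C_n\,\tau_{2n+1}X(f),\qquad \mathrm{ch}_{2n+1}=-2\beta\,\tau_{2n+1}h_{G\delta}\ }\tag{4}$$
for even and odd cycles respectively.

### 3.2 Proof of Theorem A(1)

*Even cycles.* By Lemma 1(a), $\mathrm{ch}_{2n}$ is a chain map of order $\le2n$. We have $C_{n+1}/C_n=(2n+2)/(2n+1)$ and $t\sigma'=t\delta$. So (3) and Lemma 1(b) give
$$\mathrm{ch}_{2n}-\mathrm{ch}_{2n+2}=\frac{C_n}{2n+1}\,[\partial,\tau_{2n+1}h_{t\delta}]\simeq0.$$

*Odd cycles.* Here $G$ commutes with $r$ and anticommutes with $\delta$, so $[G,\sigma]=2tG\delta$. Put
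$$g(x)=Gf(x),\qquad g(\natural x\,da)=\natural f(x)G\,d\sigma(a).$$
For any trace $\tau$ on $S$ we claim that $[\partial,\tau g]=\tau h_{[G,\sigma]}$. Under $\tau$, the operator $G$ commutes with $d$ and may be moved cyclically. So on $\natural x\,da$ both sides equal $\tau(f(x)[G,\sigma(a)])$. On a word both sides equal
$$\sum_l\tau\natural\,[G,\sigma(a_1)\cdots\sigma(a_{l-1})]\,d\sigma(a_l)\,\sigma(a_{l+1})\cdots\sigma(a_N).$$

Apply the claim to the trace $\tau_n^\sharp(y)=\mathrm{Tr}\,\lambda_{2n+1}\big((y-y(0))/t\big)$. This gives
$$\mathrm{ch}_{2n+1}=-\beta\,[\partial,\tau_n^\sharp g].\tag{5}$$
In particular $\mathrm{ch}_{2n+1}$ is a chain map. The primitive $\tau^\sharp_ng$ need not be continuous. However, $\tau^\sharp_{n+1}-\tau^\sharp_n=\tau_{2n+2}$ by (3), and $\tau_{2n+2}\,g$ is continuous because $f(J)\subset M$. Hence $\mathrm{ch}_{2n+3}\simeq\mathrm{ch}_{2n+1}$.

For $v=G\delta$, formula (2) gives
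$$\dot f(\omega(a,b))\equiv\frac1{2t}[G,z\,\delta(a)\delta(b)]=0\pmod{S\otimes J_B}.$$
So $\dot f(J)\subset M$, and $\mathrm{ch}_{2n+1}$ has order $\le2n+1$ by Lemma 1(c).

*Passing to $KK$.* The maps (4) do not depend on $p$. They are additive, vanish when $\delta=0$, and are natural in $A$ and $B$. By naturality, the characters of the two ends of a homotopy are obtained from a single class by composing with the two evaluations $B\otimes C^\infty[0,1]\to B$. These evaluations are homotopic, so the two characters agree. ∎

### 3.3 Proof of Theorem A(2)

Let $\overline{\mathrm{ch}}_m=X(\mu)\,\mathrm{ch}_m:X(TA)\to X(B)$. Write $r_j=r(a_j)$ and $\delta_j=\delta(a_j)$, with $r(1)=1$ and $\delta(1)=0$. Take $x$ as in (1).

By (2), $f(x)$ projects to $z^k\sigma(a_0)\delta_1\cdots\delta_{2k}$. If $\deg y\le2$, then $\lambda_{2n+1}(z^ky)$ equals $y'(0)$ for $k=n$ and vanishes otherwise. So $\overline{\mathrm{ch}}_{2n}$ is supported at $k=n$, where
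$$\begin{aligned}\overline{\mathrm{ch}}_{2n}(x)&=C_n\mathrm{Tr}\,\delta_0\cdots\delta_{2n},\\
\overline{\mathrm{ch}}_{2n}(\natural x\,da_{2n+1})&=C_n\mathrm{Tr}\,\natural\big(\delta_0\delta_1\cdots\delta_{2n}\,dr_{2n+1}+r_0\delta_1\cdots\delta_{2n}\,d\delta_{2n+1}\big).\end{aligned}$$

In the odd case, $\tilde h(\omega(a,b))=-G\delta(a)\,d\sigma(b)$, and $\dot f(\omega(a,b))$ projects to zero. The term $z^kG\delta_0\,d(\delta_1\cdots\delta_{2k})$ of $\tilde h(x)$ is even in $t$ and contributes nothing. The only nonzero values, at $k=n$ and $k=n+1$ respectively, are
$$\begin{aligned}\overline{\mathrm{ch}}_{2n+1}(\natural x\,da_{2n+1})&=2\beta\,\mathrm{Tr}\,G\delta_0\cdots\delta_{2n+1},\\
\overline{\mathrm{ch}}_{2n+1}(x)&=2\beta\sum_{j=1}^{n+1}\mathrm{Tr}\,\natural\,G\big(r_0\delta_1\cdots\delta_{2j-1}\,d\delta_{2j}-\delta_0\delta_1\cdots\delta_{2j-1}\,dr_{2j}\big)\delta_{2j+1}\cdots\delta_{2n+2}.\end{aligned}$$

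These are the formulas of [P2, Propositions 5.1 and 5.3], with $q(a)=2\delta(a)$, followed by $\mathrm{Tr}$ or by $\sqrt{2\pi i}\,\mathrm{Tr}(G\,\cdot)$.

Perrot defines his character by applying these formulas to the lifted cycle $T\varphi$, given by the extensions $TA\to\mathcal L\otimes TB$ of $\rho$ and $\bar\rho$. He then composes with $X(\Delta)$, where $\Delta:TA\to TTA$ is induced by the inclusion of letters $A\subset TA$. Since $f$ and $h_v$ are defined letter by letter,
$$\overline{\mathrm{ch}}_m(T\varphi)\circ X(\Delta)=\mathrm{ch}_m(\varphi).\tag{6}$$
This proves the assertion. ∎

## 4. Products without the excision theorem

**Lemma 2.** *Let $R=I\oplus A$, where $I$ is an ideal and $A$ is a subalgebra. There is a continuous chain map $e:X(TR)\to X(TI)$ that is the identity on $X(TI)$ and zero on $X(TA)$.*

*Proof.* Consider words whose letters lie in $A$ or in $I$. Read a word cyclically, and multiply each run of $A$-letters into the $I$-letter that follows it.

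Precisely, let $\mathfrak L$ be spanned by the words ending in an $I$-letter. The operation just described is a homomorphism $\mathfrak L\to TI$, $w\mapsto\langle w\rangle$, and it commutes with $\mu$. For $w\in\mathfrak L$, $x\in\widetilde{TA}$ and $c\in I$, put
$$e(wx)=\langle xw\rangle,\qquad e(\natural\,wx\,dc)=\natural\langle w\rangle\,d\langle xc\rangle.$$
In the second formula $w$ may be empty. Put $e=0$ on $TA$ and on all words whose marked letter is in $A$.

The map $e$ commutes with $\natural d$, because the rotations that survive are those ending in an $I$-letter. It commutes with the other boundary because, for $a\in A$,
$$e([wx,a])=0,\qquad e([wx,c])=[\langle w\rangle,\langle xc\rangle].$$

For continuity, let $\mathfrak N=\mathfrak L\cdot\widetilde{TA}$ be spanned by the words containing an $I$-letter. Then $J_R=J_A\oplus(J_R\cap\mathfrak N)$. Since $e$ sees a run of $A$-letters only through its product, it kills every product with a factor in $J_A$.

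Now take a product of $2k+1$ elements of $J_R\cap\mathfrak N$, and expand every other factor in words $w_jx_j$. We obtain terms
$$w_0\,(x_0y_1w_1)\cdots(x_{k-1}y_kw_k)\,x_k,\qquad y_j\in J_R.$$
Each parenthesis lies in $J_R\cap\mathfrak L$, so $\langle\cdot\rangle$ sends it into $J_I$. Thus $e(J_R^{2k+1})\subset J_I^k$ and $e(\natural J_R^{2k+1}dR)\subset\natural J_I^k\,dI$. ∎

Let $QA=A*A$ be the free product, with inclusions $\iota,\bar\iota$. Put $\nabla=\mathrm{id}*\mathrm{id}$, $\pi_0=\mathrm{id}*0$ and $\pi_1=0*\mathrm{id}$. Let $\mathrm{inc}:qA\to QA$ be the inclusion of $qA=\ker\nabla$, and put $\pi=\pi_0\circ\mathrm{inc}$.

**Lemma 3.** *We have $\mathrm{inc}\simeq(\iota-\bar\iota)\pi$, and $\pi$ is invertible in $HP_0(qA,A)$.*

*Proof.* Take a smooth path $P_u$ of rank-one projections in $M_2(\mathbb C)$ with $P_1=1-P_0$. The homomorphisms $QA\to M_2(QA)$ given by
$$\iota(a)\mapsto P_0\otimes\iota(a),\qquad\bar\iota(a)\mapsto P_u\otimes\bar\iota(a)$$
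join $\mathrm{id}\oplus0$ to $\iota\pi_0\oplus\bar\iota\pi_1$. Pair them with the zero homomorphism to obtain a homotopy of cycles.

For $\mathcal H=\mathbb C$ we have $\mathrm{ch}_0(\rho,\bar\rho)=\rho-\bar\rho$ as chain maps, because $2\lambda_1(y)=y(1)-y(-1)$. So Theorem A(1) gives $\mathrm{id}\simeq\iota\pi_0+\bar\iota\pi_1$. Composing with $\nabla$ shows that $\pi_1\circ\mathrm{inc}\simeq-\pi$. The first assertion follows.

Apply Lemma 2 to $QA=qA\oplus\bar\iota(A)$. Then $e\iota\pi=e(\iota-\bar\iota)\pi\simeq e\circ\mathrm{inc}=\mathrm{id}$.

Conversely, write each letter $\iota(a)$ as $q(a)+\bar\iota(a)$, where $q(a)\in qA$. The map $\pi e$ kills every word containing a letter $\bar\iota(a)$, and $\pi q(a)=a$. Hence $\pi e\iota=\mathrm{id}$. ∎

### Proof of Theorem A(3)

Let $\mathrm{tr}_p\in HP_0(\ell^p\otimes B,B)$ be the character of the cycle (inclusion, $0$). By (4), on words of length $N$ it multiplies the operator factors, takes their trace, and multiplies the result by the scalar
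$$E_n(N)=C_n\lambda_{2n+1}\big(((1+t)/2)^N\big).$$
This scalar vanishes for $N\le2n$. The class $\mathrm{tr}_p$ is clearly natural in $B$.

Let $\boxtimes:\ell^p\otimes\ell^{p'}\to\ell^{p''}$, with $p''=\max(p,p')$, be the tensor product of operators. Then
$$\mathrm{tr}_{p'}\circ\mathrm{tr}_p=\mathrm{tr}_{p''}\circ(\boxtimes\otimes1).\tag{7}$$
Indeed, for a common $n$ the two chain maps differ by one extra factor $E_n(N)$. Multiplication by $E_n(N)$ is $\mathrm{ch}_{2n}(\mathrm{id},0)$ for $\mathcal H=\mathbb C$, which is homotopic to $\mathrm{ch}_0(\mathrm{id},0)=\mathrm{id}$.

View an even cycle as the homomorphism $\varphi=\rho*\bar\rho$ on $QA$. The pair $(\varphi,\bar\rho\nabla)$ is a cycle from $QA$ to $B$. Its pullbacks along $\iota$, $\bar\iota$ and $\mathrm{inc}$ are the given cycle, a degenerate cycle, and $(\varphi|_{qA},0)$. Lemma 3 therefore gives
$$\mathrm{ch}(\varphi)=\mathrm{tr}_p\circ\varphi|_{qA}\circ\pi^{-1}.\tag{8}$$
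As in [P2], this formula defines $\mathrm{ch}$ for every homomorphism $qA\to\ell^p\otimes B$.

A Kasparov product of $\varphi_1:qA\to\ell^p\otimes B$ and $\varphi_2:qB\to\ell^{p'}\otimes C$ is defined when there is a homomorphism $\psi:qA\to\ell^p\otimes qB$ with $(1\otimes\pi)\psi$ homotopic to $\varphi_1$. The product is then $\varphi=(\boxtimes\otimes1)(1\otimes\varphi_2)\psi$. By (7), (8) and naturality,
$$\begin{aligned}\mathrm{ch}(\varphi)\,\pi&=\mathrm{tr}_{p'}\,\varphi_2\,\mathrm{tr}_p\,\psi=\mathrm{ch}(\varphi_2)\,\pi\,\mathrm{tr}_p\,\psi\\&=\mathrm{ch}(\varphi_2)\,\mathrm{tr}_p\,\varphi_1=\mathrm{ch}(\varphi_2)\,\mathrm{ch}(\varphi_1)\,\pi.\end{aligned}$$
Cancelling $\pi$ finishes the proof. ∎

## 5. The retraction

### 5.1 The entire cocycle and the hypotheses

We recall the construction of [P1]. An unbounded module of parity $*$ consists of a representation $\alpha$ of $A$ on a graded module $\mathcal H\otimes\tilde B$ and an odd operator $D$ with bounded commutators $[D,\alpha(a)]$. Let $\mathrm{str}$ be the supertrace. In the odd case, operators have the form $x+\varepsilon y$ with $\varepsilon$ a Clifford generator, and $\mathrm{str}(x+\varepsilon y)=\sqrt{2i}\,\mathrm{Tr}\,y$.

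Let the module depend smoothly on a point of a manifold $U$. In Quillen's algebra of cochains put
$$\begin{aligned}\mathcal D^2&=D^2+[D,\alpha]-(d+d_U)(\alpha+D),\\ \Phi&=p_X\,\mathrm{str}\Big(\int_0^1e^{-y\mathcal D^2}\alpha^\bullet e^{-(1-y)\mathcal D^2}dy\Big)\natural.\end{aligned}\tag{9}$$
The exponentials are Duhamel series. The cotrace $\natural$ on the right distributes the entries of $a_0da_1\cdots da_k$ cyclically, feeding $a_0$ to the marked copy $\alpha^\bullet$ of $\alpha$. The map $p_X$ projects forms onto $X(B)$.

Thus $\Phi$ is a form on $U$ with values in cochains from $(\Omega A,b+\mathsf B)$ to $X(B)$. Its $0$-form part is $\chi(D)$, which is an entire cocycle for a $\theta$-summable module.

The Bianchi identity [P1, Propositions 6.4, 6.5, 6.7], with forms on $U$ as coefficients, says that $\Phi$ is closed for the total differential. Put $\eta_\gamma=\int_\gamma\Phi$. For a path $\gamma$ and a surface $\Sigma$, Stokes' formula gives
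$$[\partial,\eta_\gamma]=\chi(\text{end})-\chi(\text{start}),\qquad\eta_{\partial\Sigma}=\pm\Big[\partial,\int_\Sigma\Phi\Big].\tag{10}$$
Closedness is an operator identity followed by cyclicity of the trace. It therefore holds on any forms for which all the terms are trace class.

Superscripts, as in $\eta^k$ or $\eta^{>m}$, restrict a cochain to the indicated degrees of $\Omega A$. The hypotheses of Theorem B are as follows.

* **(C1)** The operators $sD$, $s>0$, form a smooth $\theta$-summable family. For $k>p$, $\chi^{k+1}(sD)\to0$ as $s\to0$. The integral $\eta^{>p}_{[0,s]}$ along this ray converges as an entire cochain.
* **(C2)** For every $k$, $\chi^k(sD)\to0$ as $s\to\infty$, and $\eta^k_{[s,\infty)}$ converges for $s>0$.
* **(C3)** The path $D_u=D|D|^{-u}$ ends at a finitely summable bounded module $(\alpha,F)$ with $F^2=1$. For large $k$, the form $\Phi^k$ of the family $sD_u$ exists on $(0,\infty)\times[0,1]$. Its integral over this strip converges, and its integrals over $\{s\}\times[0,1]$ tend to $0$ as $s\to0$ and as $s\to\infty$.

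Part (1) for finite $s$ needs only (C1), and for $s=\infty$ it also needs (C2).

Conditions (C1) and (C2) are Definition 4.1 and Assumption 4.3(ii) of [P2]. The entire convergence in (C1), and condition (C3), are used in its proofs of Propositions 4.2 and 4.4 without being listed as hypotheses. Some such reading is necessary. The listed convergence conditions constrain only supertraces. They therefore hold trivially for the sum of a $\theta$-summable module and its opposite, whose phase need not be finitely summable.

### 5.2 Proof of Theorem B(1) and B(2)

*Cutting the tail.* For $m>p-1$ put
$$\hat\chi_s^m(D)=\chi(sD)-[\partial,\eta_{[0,s]}^{>m}].$$
This is cohomologous to $\chi(sD)$, hence to $\chi(D)$. By (10) and (C1), it vanishes in degrees $\ge m+2$. Moreover
$$\hat\chi_s^{m+1}-\hat\chi_s^m=[\partial,\eta_{[0,s]}^{m+1}],\qquad\hat\chi_{s'}^m-\hat\chi_s^m=[\partial,\eta_{[s,s']}^{\le m}].$$
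Both primitives are finite. By (C2) we may take $s'=\infty$. Then $\hat\chi^m_\infty(D)=-[\partial,\eta_D^{>m}]$, where $\eta_D$ is the integral over the whole ray. This proves (1).

*Passing to the phase.* Along the ray $sF$, each component of $\Phi$ of large degree is $e^{-s^2}$ times a polynomial in $s$ without constant term. So $\hat\chi_\infty^m(F)=-[\partial,\eta_F^{>m}]$ is also a finite cocycle for large $m$.

By (10) and (C3), there is a cochain $\zeta$ with $\eta_D-\eta_F=[\partial,\zeta]$ in large degrees. Thus
$$\xi=\eta_D^{>m}-\eta_F^{>m}-[\partial,\zeta]$$
is finite, and $\hat\chi^m_\infty(F)-\hat\chi^m_\infty(D)=[\partial,\xi]$. The same argument proves invariance under smooth homotopies of $(\alpha,F)$.

*The closed formula.* Put $\Theta=[F,\alpha]$. Along $sF$,
$$\mathcal D^2=s^2+s\Theta-ds\,F-d\alpha-s\,dF,$$
and $ds\,F$ commutes with $\Theta$. Write $\Phi=\chi+ds\,c$ and $N=Fe^{-s^2-s\Theta}$.

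Composition with $\mathsf B$ replaces the integral and cotrace in (9) by the signed cyclic sum, denoted $\mathrm{cyc}$, of $e^{-\mathcal D^2}$ [P1, Lemma A.2]. Cyclicity of the trace then gives
$$c\,\mathsf B=(-1)^*p_X\,\mathrm{str}\,\mathrm{cyc}\big(N(1+d\alpha+s\,dF)\big),\qquad\natural d\,c=-(-1)^*\natural d\,\mathrm{str}(\alpha^\bullet N)\natural.$$
Take $m\equiv*\pmod2$ with $[F,\alpha(A)]\subset\ell^{m+1}\otimes\tilde B$. Only degrees $m$ and $m+1$ of $\hat\chi^m_\infty(F)$ are nonzero. Using $\int_0^\infty s^ke^{-s^2}ds=\frac12\Gamma(\frac{k+1}2)$, we obtain
$$\begin{aligned}\hat\chi_\infty^m(F)=\frac{(-1)^m\Gamma(1+\frac m2)}{2\,(m+1)!}\,p_X\Big[&\mathrm{str}\,\mathrm{cyc}\big(F\Theta^{m+1}+F\Theta^{m+1}d\alpha-\tfrac12F\Theta^{m+2}dF\big)\\&-d\,\mathrm{str}(\alpha^\bullet F\Theta^{m+1})\natural\Big].\end{aligned}\tag{11}$$
This is the formula of [P2, Proposition 4.6] in cochain notation. It vanishes on forms whose entries commute with $F$. ∎

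### 5.3 Proof of Theorem B(3)

The module of an even cycle is $\alpha=\rho\oplus\bar\rho$ with $F=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The module of an odd cycle is $\alpha=\rho$ with $F=\varepsilon G$.

Let $\nu:X(TA)\to\Omega A$ be the Cuntz–Quillen chain equivalence [CQ1, Me1]. It is natural and preserves degree. Its terms only permute and multiply entries, and $p_X\nu=X(\mu)$. Write $\sim$ for equality up to the coboundary of a finite cochain. We first prove that, for large $m$ of the parity of $\varphi$,
$$\hat\chi^m_\infty(F)\,\nu\sim\overline{\mathrm{ch}}_m(\varphi).\tag{12}$$

The idea is to use the straight line to move into chains on which everything is trace class. The transgression can then be run down to degree zero.

*Set-up.* Extend the module to $QA$, using $\alpha=\varphi\oplus\bar\rho\nabla$ in the even case and $\alpha=\varphi$ in the odd case, where $\varphi=\rho*\bar\rho$. Write $\hat\chi$, $\eta$ and $\chi(0)$ for its cochains $\hat\chi^m_\infty(F)$, $\eta_F$ and $\chi(0)$, composed with $\nu$. The left side of (12) is then $\hat\chi\iota$.

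The standard identification $QA\cong\Omega A$ sends $\iota(a),\bar\iota(a)$ to $a\pm da$ and turns the product into $xy-(-1)^{|x|}dx\,dy$. It grades the vector space $QA$ by a *weight*. Products do not lower the total weight and preserve its parity.

Call a form over $QA$ *deep* if its entries have total weight $\ge p$. Deep forms make up a subcomplex preserved by $\nu$. On them, every term of (9) along $sF$ is trace class for all $s\ge0$, by Hölder's inequality. So (10) holds in every degree and gives
$$\hat\chi=\chi(0)+[\partial,\eta^{\le m}]\quad\text{on deep forms}.\tag{13}$$
At $s=0$ the curvature is $-d\alpha$. Hence $\chi(0)=\mathrm{str}\,X(\alpha\mu)$, which is zero in the odd case.

Let $Y(t):X(TA)\to X(TQA)$ be the chain map induced by the line $\frac12(\iota+\bar\iota)+\frac t2(\iota-\bar\iota)$ of linear maps. This is the construction of §3 for the cycle $(\iota,\bar\iota)$ with $\mathcal H=\mathbb C$. Its $t^j$-coefficient has deep values for $j\ge p$. Note that a finite cochain composed with a continuous map is finite.

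*Even case.* The continuous chain map $V=C_n\lambda_{2n+1}Y$ has deep values, and $V\simeq\iota-\bar\iota$ by §3.2. Since $\hat\chi\bar\iota=0$, (13) gives
$$\hat\chi\iota\sim\hat\chi V\sim\chi(0)V=\overline{\mathrm{ch}}_{2n}(\varphi).$$
The last equality uses that $\nabla$ kills deep forms.

*Odd case.* Put
$$W=\lambda_{2n+1}\big((Y-Y(0))/t\big),\qquad V=W+Y(0)=(\lambda_0+\lambda_2+\cdots+\lambda_{2n})Y.$$
The second expression for $V$ is immediate for $n=0$ and follows in general from (3). So $W$ has deep values and $V$ is continuous.

For $k\ge1$ we have $-2k\lambda_{2k}(Y)=\lambda_{2k-1}(Y')\simeq0$, by Lemma 1(b). Hence $V\simeq\lambda_0Y=\frac12(\iota+\bar\iota)$.

Conjugation by $G$ shows that $\hat\chi\iota=\hat\chi\bar\iota$. The values of $Y(0)$ have entries of even weight, which commute with $F$, so $\hat\chi Y(0)=0$. By (13),
$$\hat\chi\iota\sim\hat\chi V=\hat\chi W=[\partial,\eta^{\le m}W].$$

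On deep forms define
$$\bar g(x)=\mathrm{Tr}\,G\varphi(\mu x),\qquad\bar g(\natural x\,dy)=\mathrm{Tr}\,\natural\,\varphi(\mu x)\,G\,d\varphi(y)\quad(y\in QA).$$
Formula (5) says that $\overline{\mathrm{ch}}_m=-\beta[\partial,\bar gW]$. It remains to show that $(\eta^{\le m}+\beta\bar g)W$ is finite.

Let $x$ have large degree. Then $Vx$ has no component of degree $\le m$. So the components of $Wx$ of degree $\le m$ are those of $-Y(0)x$. They are deep, and their entries have even weight.

On such forms the curvature reduces to $s^2-d\alpha-ds\,F$, so $\Phi$ vanishes in degrees $>1$. Since $ds$ anticommutes with the odd supertrace, (9) gives
$$\eta=-\sqrt{2i}\,\Big(\int_0^\infty e^{-s^2}ds\Big)\bar g=-\beta\bar g.$$
(The sign in degree one is forced by that in degree zero, since both sides are chain maps on these forms.) Thus $(\eta^{\le m}+\beta\bar g)Wx=0$, which proves (12).

*Lifting.* Let $\mathcal T$ denote the analytic tensor algebra. The homomorphism $\Delta$ and the lifted cycle extend boundedly to these completions [Me1]. The entire character $\mathrm{ch}(D)\in HE_*(A,B)$ is the cocycle $\chi$ of the lifted $\mathcal TA$–$\mathcal TB$ module, composed with a map homotopic to $\nu X(\Delta)$ [P1, Corollary 4.5].

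As in [P2], impose the convergence conditions on the lifted module after projecting to each quotient $X(TB)/\mathcal F^k_{J_B}$, with $p$ allowed to depend on $k$. The first two steps of §5.2 use nothing about the target complex, so they apply to each quotient. Now apply (12) to the lifted cycle, compose with $X(\Delta)$, and use (6). We obtain
$$\mathrm{ch}(D)=\mathrm{ch}(\varphi)\quad\text{in }H_*\,\mathrm{Hom}\big(X(\mathcal TA),\,X(TB)/\mathcal F_{J_B}^k\big)\quad\text{for every }k.$$
This is the retraction asserted in [P2]. ∎
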